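# Potential Games Are Not Enough for Optimal Resource-Aware Cost Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to share the costs of parallel machines among selfish agents when the designer knows the machines but not which agents are present. For arbitrary nondecreasing costs, the best known protocols have a price of anarchy linear in the number of agents. When overcharging is allowed, the best known lower bound is the square root of that number. We close this gap for games with at most $N$ agents, where $N$ is known to the designer: the optimal price of anarchy is $\Theta(\sqrt N)$. Our protocol always has a pure Nash equilibrium, but its games need not admit a potential. This is unavoidable, since protocols that induce potential games have a worst-case price of anarchy of $N^{1-o(1)}$. The bound $N$ is needed as well. Without it, no guarantee of order $n^r$ for $n$ agents is possible when $r<(\sqrt5-1)/2$.

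## 1. Introduction.

When self-interested agents choose among shared resources, the rule that divides the costs determines which outcomes are stable. Chen et al. [2] proposed treating this rule as a design variable. The designer must guarantee that a pure Nash equilibrium exists and, subject to this, wants every equilibrium to be inexpensive.

What can be achieved depends on what the designer knows. An *oblivious* protocol sees only one resource and its users. An *omniscient* protocol sees the entire game. Between them lie the *resource-aware* protocols (Christodoulou and Sgouritsa [5], Christodoulou et al. [4]), which know all the resources but not which agents use the other ones. They model systems whose hardware changes rarely and whose users change daily.

The basic setting for this model is scheduling, where each agent picks one machine and a machine's cost depends on its load. Christodoulou et al. [4] obtained a constant price of anarchy when each cost function is convex or concave. For general costs, they showed that budget-balanced protocols lose a factor linear in the number $n$ of agents, and that protocols allowed to overcharge lose $\Omega(\sqrt n)$. Whether overcharging gives any asymptotic improvement for general costs has remained open. The best known upper bound is $O(n)$ (see Gkatzelis et al. [6]).

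### Our contribution.

Let $N$ be a known upper bound on the number of active agents. When the universe of agents is finite, its size is one such bound.

1. Our main result (Theorem 1) is a stable resource-aware protocol with price of anarchy $O(\sqrt N)$ for arbitrary nondecreasing costs. This is optimal.
2. Our second result (Theorem 2) is a lower bound of $N^{1-o(1)}$ for protocols that induce potential games.
3. Our third result (Theorem 3) concerns protocols that are given no bound on the number of agents. For these, it raises the exponent in the lower bound from $1/2$ to $0.618$.

Thus the optimal protocol has to use improvement cycles. Ours places a two-agent conflict inside the inefficient outcomes that would otherwise be stable, while preserving an efficient equilibrium for every number of agents.

## 2. Model.

There are finitely many machines. Machine $j$ has a nondecreasing cost function $c_j:\{0,1,\dots\}\to\mathbb R_+$ with $c_j(0)=0$. A *load vector* $X=(X_j)$ has size $|X|=\sum_jX_j$ and cost $C(X)=\sum_jc_j(X_j)$. Let $\mathrm{OPT}(n)$ be the least cost of a load vector of size $n$. It is nondecreasing in $n$.

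Agents come from a totally ordered universe with at least $N$ members. At most $N$ of them are active, and each active agent chooses one machine. A *protocol* charges $\xi_j(i,S)\ge0$ to agent $i\in S$ when $S$ is the set of agents on machine $j$, where
$$\sum_{i\in S}\xi_j(i,S)=\hat c_j(|S|)\ge c_j(|S|).$$
The charges may depend on all the cost functions and on $N$, but not on the active agents outside $S$. The protocol is *budget-balanced* if $\hat c_j=c_j$ for all $j$, and otherwise it *overcharges*.

An *equilibrium* always means a pure Nash equilibrium. A protocol is *stable* if every set of at most $N$ agents has one. Its *price of anarchy* is the least $R$ such that the total charge in every equilibrium with $n\le N$ agents is at most $R\cdot\mathrm{OPT}(n)$. Overcharges therefore count against the protocol.

A protocol is *hereditarily stable* if it remains stable, with unchanged charges, when the agents are confined to any nonempty subset of the machines. This holds whenever its games have an exact, weighted or generalized ordinal potential (Monderer and Shapley [9]), because the potential can be minimized over the restricted profiles.

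## 3. Two-price protocols.

A *slot* is a pair $(j,r)$ with $1\le r\le N$. Its *marginal cost* is $\mu(j,r)=c_j(r)-c_j(r-1)$. We identify a load vector $X$ with the set of slots $\{(j,r):r\le X_j\}$. The agents on a machine occupy its slots $1,2,\dots$ in increasing order.

An *ordered protocol* (Moulin [10], Chen et al. [2]) charges each agent the marginal cost of her slot. We use a slightly larger class. In a *two-price protocol*, every slot $s$ has a *base price* $\pi(s)\ge0$ and a *last price* $\tau(s)\ge\pi(s)$. Its occupant pays $\tau(s)$ if she is the last agent on her machine, and $\pi(s)$ otherwise. The slot is *plain* if the two prices agree.

**Example 1.** *Let slot $(g,1)$ have base price 1 and last price 3. Let $(g,2)$ be plain with price 10, and let $(z,1)$ be plain with price 2. No equilibrium has exactly one agent on $g$. If she precedes everyone on $z$, she moves there. Otherwise the first agent on $z$ moves to $g$. Consequently, in any equilibrium where someone pays more than 3, someone pays 10.*

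## 4. Results and discussion.

The previously known bounds are as follows.

**Proposition 1 (Christodoulou et al. [4]).** *For general nondecreasing costs and $n$ agents, the best price of anarchy of a stable budget-balanced protocol is $\Theta(n)$. With overcharging, it is $\Omega(\sqrt n)$.*

### 4.1. The optimal price of anarchy.

**Theorem 1.** *For every $N$ and every set of machines, there is a stable two-price protocol under which every equilibrium with $n\le N$ agents has total charge at most*
$$\min\{4n,\ 190\lceil\sqrt N\rceil\}\cdot\mathrm{OPT}(n).$$
*Conversely, there are machines on which every stable protocol has price of anarchy at least $\frac13\lfloor\sqrt{N/3}\rfloor$.*

The upper bound is outlined in Section 6 and proved in Appendix A. The square-root lower bound is due to [4]. Appendix B includes a short proof to confirm that it holds when $N$ is known. The prices are computable in time polynomial in $N$ and the number of machines, since optimal load vectors can be found by dynamic programming.

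### 4.2. The cost of requiring a potential.

**Theorem 2.** *For every $N\ge2$, there are machines on which every hereditarily stable protocol has price of anarchy at least*
$$N\cdot2^{-3\sqrt{\log_2N}-6}.$$
*In particular, this holds for every protocol that induces potential games.*

Requiring a potential therefore almost squares the optimal price of anarchy.

### 4.3. The role of the bound on the number of agents.

**Theorem 3.** *Let the universe be infinite, let $D>0$, and let $r<(\sqrt5-1)/2$. There are machines on which no protocol guarantees, for every $n$ and every set of $n$ agents, both that an equilibrium exists and that all equilibria have total charge at most $Dn^r\cdot\mathrm{OPT}(n)$.*

Hence $N$ cannot be replaced by $n$ under the square root in Theorem 1. Theorems 2 and 3 are proved in Appendix B.

### 4.4. Limitations and extensions.

We do not determine the best exponent when no bound $N$ is given. It lies between $(\sqrt5-1)/2$ and 1. Also, our total charges $\hat c_j$ need not be monotone in the load, which the models of [3, 7] permit.

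Theorem 1 does not extend to agents with different strategy sets. For multicast games, in which agents connect their own sources to a common sink, Christodoulou et al. [3] proved a square-root lower bound with overcharging. In terms of the number of active agents, the loss is in fact linear.

**Proposition 2.** *For every $N$, there is a directed acyclic multicast network with constant edge costs and a universe of $2N^2$ agents on which every resource-aware protocol has an equilibrium with $N$ agents whose total charge is at least $N$ times the optimum.*

## 5. Prior work in resource-aware cost sharing.

Von Falkenhausen and Harks [11] studied oblivious and omniscient protocols for scheduling. Christodoulou et al. [3] extended the resource-aware results for convex and concave costs to larger classes of networks.

For general costs, earlier improvements use specific information about the active agents. Gkatzelis et al. [7] assume two known participants or known arrival probabilities, and restrict the growth of the costs. Gkatzelis et al. [6] assume a prediction of $n$ with error $\delta$ and obtain the ratio $\min\{4(\delta+1),4n\}$. This is still linear when only an upper bound on $n$ is available.

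Chen et al. [2] and Gopalakrishnan et al. [8] showed that rules guaranteeing an equilibrium for arbitrary strategy sets must induce potential games. Their counterexamples turn inconsistent treatment of two agents into an improvement cycle. Lemma 2 uses a conflict of that kind to exclude a single load. Other ways of destabilizing unwanted outcomes appear in [3, 7]. Our use of the largest load vectors affordable within geometrically growing budgets follows the Delayed-OPT algorithm of [7].

## 6. Proof sketch of Theorem 1.

Let $\rho\approx\sqrt N$. We can afford to charge $O(\rho)$ agents about $\mathrm{OPT}(n)$ each, and all the others about $\mathrm{OPT}(n)/\rho$ each. We arrange the slots in a list, whose prefixes are the default equilibria.

### 6.1. Greedy phases.

We first list slots greedily by marginal cost. This fails only when many cheap slots are used in place of a few large machines. At that moment, some machine has $3\rho$ unlisted slots that the optimum uses. It becomes the *controller*.

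### 6.2. Stages.

The list then proceeds in stages whose price ceilings grow by the factor $\rho$. A stage with ceiling $\theta$ charges $O(\rho\theta)$ in total. Its prefixes are therefore efficient once $\mathrm{OPT}(n)>\theta$, but its early prefixes may not be.

### 6.3. Traps.

During those early prefixes, the controller has a load that no equilibrium can have, as in Example 1. This eliminates the inefficient equilibria.

### 6.4. Blocks.

The affected values of $n$ need other equilibria. We obtain them by spreading the cost of each large machine over many agents. A group can then use the machine, although a single agent would not open it. A few ordinary slots adjust the number of agents to exactly $n$.

## Appendix A. Proof of the upper bound in Theorem 1.

**Notation.** Let $\rho=\max\{4,\lceil\sqrt N\rceil\}$. For $B\ge0$, fix an optimal load vector $X(B)$ of the largest size $t\le N$ for which $\mathrm{OPT}(t)\le B$. Thus
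$$|X(B)|<n\le N\ \Longrightarrow\ \mathrm{OPT}(n)>B.\tag{1}$$
The *key* of a slot is $\kappa(j,r)=\max_{r'\le r}\tau(j,r')$.

**Proof outline.** We establish three facts about two-price protocols, construct the prices, and record their structure. We then prove stability and efficiency.

### A.1. Three properties of two-price protocols.

**Lemma 1.** *If some agent pays $p$ in an equilibrium, then every slot with key less than $p$ is occupied.*

*Proof.* Her own slot has key at least $p$, so any such slot on her machine lies below hers. If such a slot on another machine were unoccupied, she could move to that machine and pay at most its key. ∎

**Lemma 2.** *Let $g$ be a machine and $w$ a plain slot on a machine $z\ne g$. Suppose that*
$$\max_{r\le\ell}\pi(g,r)<\pi(w)=\kappa(w)<\tau(g,\ell).$$
*Then no equilibrium has load exactly $\ell$ on $g$.*

*Proof.* Otherwise the last agent $x$ on $g$ pays $\tau(g,\ell)$. By Lemma 1, some agent $y$ occupies $w$. If $y$ precedes $x$, then $y$ can move to $g$ and pay the base price of one of its first $\ell$ slots. If $x$ precedes $y$, then $x$ can move to $z$ and pay at most $\kappa(w)$. Either move is a strict improvement. ∎

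**Lemma 3.** *Let $Y$ be a load vector of size $n\le N$ in which the last slot of every nonempty machine is plain. Suppose that the largest base price $p$ in $Y$ is attained on machine $j^*$, and that $\tau(j,Y_j+1)\ge p$ for all $j\ne j^*$. Then every set of $n$ agents has an equilibrium with loads $Y$.*

*Proof.* Give slot $(j,r)\in Y$ the weight $v(j,r)=\max_{r'\le r}\pi(j,r')$. Sort these slots by weight, then by machine with $j^*$ last, and then by $r$. Assign the agents to the slots in this order. The agent in $(j,r)$ pays at most $v(j,r)\le p$.

Suppose she moves to $k\ne j$, where $r'$ agents precede her. If $r'=Y_k$, then $k\ne j^*$, and she pays $\tau(k,Y_k+1)\ge p$.

Otherwise she pays $\pi(k,r'+1)$. Slots of one machine with equal weights are consecutive in the order, so either $r'=0$ or $v(k,r')<v(k,r'+1)$. In both cases, $\pi(k,r'+1)=v(k,r'+1)\ge v(j,r)$. ∎

### A.2. Construction of the prices.

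We build a list $s_1,s_2,\dots$ of slots. At any moment, $a_j$ denotes the number of listed slots of machine $j$, and only its *next slot* $(j,a_j+1)$ may be appended. Appending a slot *at price $p$* makes it plain with that price. The *level* is the largest last price in the list so far, and is initially 0.

The construction alternates between greedy phases and eras, beginning with a greedy phase.

**Greedy phase.** Repeat the following. If the list has length at least $N$, stop the construction. Otherwise append a next slot of least marginal cost, at its marginal cost. Let $t$ be the new length. If the prices appended in this phase sum to more than $(6\rho+1)\mathrm{OPT}(t)$, start an era.

**Era.** Take an optimal load vector $O$ of size $t$ and a machine $g$ with $O_g\ge a_g+3\rho$. Lemma 4 shows that one exists. This machine is the *controller*. Set $u=a_g+3\rho$, and run a stage with ceiling $2\,\mathrm{OPT}(t)$.

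**Stage with ceiling $\theta$.** Put $X=X(\rho\theta)$. Every stage except the first of its era inherits a *reserve* and some *blocks*, which are sets of unlisted slots defined in Step 6. The controller and the machines containing these slots are called *held*.

1. *(Skipped in the first stage of an era.)* Append the next slot of $g$ with last price $\theta/\rho$. If its position exceeds $|X(\theta)|$, make it plain. Otherwise give it base price 0 and call it a *trap*.

2. Call a machine $j$ *eligible* if it is not held, $a_j<X_j$, and its next slot has marginal cost at most $\theta$. While an eligible machine exists, choose one whose next slot $s$ minimizes $\max\{\theta/\rho,\mu(s)\}$, and append $s$ at that price.

3. Append the slots of the reserve, each at price $\theta$. Then append the blocks one after another, with their previously assigned prices.

4. Append one slot of $g$ at price $\theta$. If $X_g\ge u+\rho$, also append $X_g-u$ further slots of $g$, the first $\rho$ at price $\theta$ and the rest at price 0, and reset $u=X_g$.

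5. For each held machine $j\ne g$ in turn, append its next slot as long as $a_j<X_j$ and that slot has marginal cost at most $\theta$. Use price $\theta$ for the first slot and the marginal cost for the others.

6. If the list has length at least $N$, stop the construction. Otherwise, call an unlisted slot on a machine other than $g$ *cheap* if it and all unlisted slots below it have marginal cost at most $\theta$.

   (a) If there are at most $8\rho$ cheap slots, append them all and then one slot of $g$, each at price $\theta$. End the era and start a greedy phase.

   (b) Otherwise append $7\rho$ cheap slots at price $\theta$, and call them *fillers*. Set aside as the new reserve $\rho+1$ further cheap slots that could be appended next. Form blocks as described below, and run a stage with ceiling $\rho\theta$.

**Blocks.** In Step 6(b), for each $j\ne g$ with $a_j<X_j$, let $h_j=\lceil c_j(X_j)/\theta\rceil$. If $X_j-a_j\ge h_j$, the slots $(j,r)$ with $a_j<r\le X_j$ form a block. Its first $h_j$ slots have base price $\theta$, and the others have base price 0. A slot of the block is plain if
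$$r\ge a_j+h_j\quad\text{and}\quad r\equiv X_j\pmod 2.$$
Every other slot of the block has last price $\rho\theta$.

**Releasing a trap.** In a stage with a trap, Steps 2 and 3 are interrupted once. Consider the first moment, from the trap onward, at which the length is at least $|X(\theta)|$ and the latest slot is not a non-plain block slot. At that moment, append the next slot of $g$ at a price equal to the level. We call it the *release*.

If a slot of Step 2 directly follows the release, raise its price to the level if it is lower. If the release has not occurred by the end of Step 2, begin Step 3 with the blocks, and insert the reserve directly after the release.

A listed slot is *ordinary* if it is neither a trap nor a block slot. Every ordinary slot is plain.

### A.3. Structure of the list.

The next three lemmas hold by induction along the construction. They show in particular that it is well defined. It terminates because there are finitely many slots.

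**Lemma 4.** *In a greedy phase, the following hold.*

(a) *The slot appended at position $t$ has price at most $\mathrm{OPT}(t)$.*

(b) *On every machine other than that of the latest slot, the next slot has marginal cost at least the level.*

(c) *If an era starts at length $t$, then a controller exists, and $\mathrm{OPT}(t)$ is positive and exceeds all earlier ceilings.*

*Proof.* An optimal vector of size $t$ contains a slot outside the first $t-1$ listed ones, and hence contains a next slot. This gives (a).

Part (b) holds for the empty list. It also holds after Step 6(a), when the level is $\theta$ and no cheap slots remain. Choosing a least marginal cost preserves it.

For (c), let $P$ be the set of listed slots. Let $G$ and $p$ be the sum and the maximum of the prices in this phase. Then $0<p\le\mathrm{OPT}(t)$. With $d=|P\setminus O|=|O\setminus P|$, we have
$$(6\rho+1)\mathrm{OPT}(t)<G\le\mathrm{OPT}(t)+dp.$$
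By (b), the set $O\setminus P$ meets at most $\mathrm{OPT}(t)/p+1\le2\,\mathrm{OPT}(t)/p$ machines. One of them therefore contains more than $3\rho$ of its slots.

Finally, suppose that the previous era ended with a ceiling of at least $\mathrm{OPT}(t)$. At the start of this phase, every machine other than the previous controller then had next marginal cost above $\mathrm{OPT}(t)$. So the slots of this phase and those of $O\setminus P$ all lie on that controller. Since $d>0$, the former belong to $O$. This gives $G\le\mathrm{OPT}(t)$, a contradiction. ∎

It follows that successive ceilings at least double. In a stage with ceiling $\theta$, the level is at most $\theta/2$ before Step 2, never exceeds $\theta$, and equals $\theta$ from Step 4 on.

**Lemma 5.** (a) *In Step 6(b), fewer than $\rho$ machines $j\ne g$ have $a_j<X_j$. They contain no cheap slots, and they satisfy $2\le h_j\le\rho$ and $\sum_jh_j\le2\rho$.*

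(b) *Throughout an era, $\rho\le u-a_g\le3\rho$, except while the further slots of Step 4 are being appended.*

(c) *Suppose that Step 6(b) ends at length $t_0$ and forms $b$ block slots. If the next stage has a trap, then it has a release, at position at most $t_0+b+1$.*

(d) *The charges cover the cost at every listed load of every machine.*

*Proof.* (a) After Steps 2 and 5, each such machine has next marginal cost above $\theta$, so $c_j(X_j)>\theta$. The claims follow from $C(X)\le\rho\theta$.

(b) Suppose that Step 6(b) is executed $k$ times in the era. Each execution starts at a length below $\rho^2$ and appends $7\rho$ slots, so $k<\rho/7+1$. The further slots of Step 4, together with the reset of $u$, leave $u-a_g$ unchanged. The controller receives at most $3k+2\le2\rho$ other slots.

(c) Just before the fillers are appended, the unlisted slots of $X$ consist of:

- the $b$ block slots;
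- at most $2\rho$ slots on other machines $j\ne g$, by (a);
- at most $4\rho$ slots on $g$, by (b) and Step 4.

Therefore $t_0+b\ge|X|+\rho$.

The next stage has ceiling $\rho\theta$, so its threshold for the release is $|X|$. This length is reached by the end of the blocks. Each block ends in a plain slot and has at most $\rho$ consecutive non-plain slots. Hence the length just before the release is at most $|X|+\rho\le t_0+b$.

(d) An ordinary slot not on the current controller is priced at no less than its marginal cost.

Consider a block formed with ceiling $\theta$. At a plain slot, the base prices paid within the block sum to $h_j\theta\ge c_j(X_j)$. At a non-plain slot, the last price alone is $\rho\theta\ge c_j(X_j)$.

The controller's first slot in an era has price $2\,\mathrm{OPT}(t)\ge c_g(u)$, which covers every load up to $u$. When $u$ is reset, the first $\rho$ further slots lie within the old value of $u$, by (b). They pay $\rho\theta\ge c_g(X_g)$, which covers the new value.

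In particular, whenever a machine leaves a block or ceases to be the controller, its base prices cover its cost. The argument therefore continues to apply to its later slots. ∎

Call a listed slot *leading* if its last price is at least that of every earlier slot. Traps, releases, fillers, reserve slots and non-plain block slots are leading. Plain block slots are not, because the first slot of their block is non-plain.

**Lemma 6.** *A slot whose predecessor in the list lies on another machine is leading. So is an ordinary slot whose predecessor is not ordinary.*

*Proof.* In a greedy phase, this follows from Lemma 4(b).

The same invariant holds in Step 2, among the eligible machines and for the prices $\max\{\theta/\rho,\mu(s)\}$. In the first stage of an era it is inherited from the greedy phase. In later stages it holds initially because the level is $\theta/\rho$. A release changes neither the level nor the choices, and a slot of Step 2 that follows it is leading by construction.

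At every other change of machine, the appended slot comes from Step 1, is a release, or has last price $\theta$. This includes the slot that resumes an interrupted block, which is non-plain.

An ordinary slot that follows a trap is a release or lies on another machine. An ordinary slot that follows a block slot is a release or the first slot of Step 4. All of these are leading. ∎

The *anchor* of an ordinary slot is the last leading slot at or before it. By Lemma 6, the anchor is ordinary, and all slots from the anchor to the given slot lie on one machine.

**Final prices.** Let $L\ge N$ be the final length. For every leading slot $s_t$, multiply its last price by $1+t/(L+1)$. If it is plain, do the same to its base price. No price is more than doubled. The last price of a leading slot, if positive, now strictly exceeds all earlier prices.

Make every unlisted slot plain, with a price exceeding all listed prices and all values $c_j(N)$. By Lemma 5(d), this defines a protocol.

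Lemma 2 applies to every trap, with $w$ the filler directly before it. Hence
$$\text{in an equilibrium, if a trap is occupied, then so is its release.}\tag{2}$$

### A.4. Stability.

Let $P_t=\{s_1,\dots,s_t\}$. Call a position $t$ *good* if $s_t$ is ordinary and $P_t$ contains the release of each of its traps.

If $t\le N$ is good, then Lemma 3 applies to $P_t$, with $j^*$ the machine of $s_t$:

- The last slot of every nonempty machine is plain, since blocks end or are interrupted only at plain slots.
- The largest base price is that of the anchor of $s_t$, which lies on $j^*$.
- The next slot of every other machine is unlisted or, by Lemma 6, is a leading slot after position $t$.

Now let $s_t$ be a filler or a reserve slot, so that $t$ is good. Consider the blocks formed in the execution of Step 6(b) that selected $s_t$. Take their slots outside $P_t$ in list order, and add the first $e$ of them to $P_t$. Call $e$ *admissible* if $e=0$ or the last added slot is plain.

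For admissible $e$ with $t+e\le N$, Lemma 3 still applies. The added slots are not on $j^*$, by Lemma 5(a), and their base prices do not exceed the price of $s_t$. The slot above a plain block slot is either a non-plain block slot or the slot above the whole block. The former is leading. The latter is unlisted or leading, because the end of a block is always followed in the list by a slot of another machine.

Consecutive admissible values of $e$ differ by at most $\rho+1$. Let $t^+$ be the last position of a group of fillers or of a reserve, and let $b'$ be the number of associated block slots after it. Since $t$ can range over $t^+-\rho,\dots,t^+$, we obtain an equilibrium for every $n\le N$ with
$$t^+\le n\le t^++b'.\tag{3}$$

Finally, suppose that $n\le N$ is not good. If position $n$ lies at or after a trap and before its release, then (3) holds for the preceding fillers, by Lemma 5(c). Otherwise $s_n$ is one of the block slots that directly follow a reserve, and (3) holds for that reserve. The protocol is therefore stable.

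### A.5. Efficiency.

Fix an equilibrium with $n\le N$ agents and positive total charge. No unlisted slot is occupied, since Lemma 1 would then force all $L\ge N$ listed slots to be occupied as well.

We first claim that
$$\text{if an ordinary slot }s_t\text{ is occupied, then all of }P_t\text{ is occupied.}\tag{4}$$
The slots from the anchor to $s_t$ are occupied because they lie on one machine. If the anchor's price is positive, it exceeds the keys of all earlier slots. If it is zero, those keys are zero, while some agent pays a positive amount. Lemma 1 gives (4) in both cases.

The *opening slot* of a stage is the slot of Step 1 or, for the first stage of an era, the last slot of the preceding greedy phase. Its key is less than the stage's ceiling. Call the stage *reached* if its opening slot is occupied. Then
$$\text{every reached stage has ceiling }\theta\le2\,\mathrm{OPT}(n).\tag{5}$$
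For the first stage of an era, this follows from (4). For a later stage, either the opening slot or, by (2), its release is an occupied ordinary slot beyond position $|X(\theta)|$. So (4) and (1) give $\mathrm{OPT}(n)>\theta$.

A stage with ceiling $\theta$ is reached in each of the following cases:

- One of its ordinary slots is occupied, by (4).
- A block that it formed is partly or wholly occupied, since the first agent in that block pays at least $\theta$ and Lemma 1 applies.
- A non-plain slot of a block that it inherited is the last occupied slot of its machine, again by Lemma 1.

We attribute the corresponding charges to that stage. An occupied trap contributes nothing, by (2). Before the final multiplication, the amounts attributable to one stage are bounded as follows.

| Source | Bound |
|---|---|
| Step 1, the release and its successor | $3\theta$ |
| Minimum price $\theta/\rho$ in Step 2 | $N\theta/\rho\le\rho\theta$ |
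| Marginal costs in Steps 2 and 5 | $C(X)\le\rho\theta$ |
| The reserve and Step 4 | $(2\rho+2)\theta$ |
| First slots in Step 5 | $(2\rho+1)\theta$ |
| Slots appended in Step 6 | $(8\rho+1)\theta$ |
| Base prices of the blocks formed | $2\rho\theta$ |
| One last price per inherited block | $\rho\theta$ |
| The directly preceding greedy phase, if any | $(3\rho+1)\theta$ |

The last row uses Lemma 4(a): a phase that ends at length $t$ charges at most $(6\rho+2)\mathrm{OPT}(t)$. The rows sum to $(20\rho+8)\theta\le22\rho\theta$. Since ceilings at least double, (5) shows that the reached stages contribute at most $88\rho\,\mathrm{OPT}(n)$.

By (4), at most one greedy phase has an occupied slot without being followed by a reached stage. Its last occupied slot has position at most $n$ and did not start an era. This phase therefore contributes at most $(6\rho+1)\mathrm{OPT}(n)\le7\rho\,\mathrm{OPT}(n)$. After the final multiplication, the total charge is at most $190\rho\,\mathrm{OPT}(n)$.

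By (5) and Lemma 4(a), the same accounting shows that no agent pays more than $4\,\mathrm{OPT}(n)$. This gives the bound $4n$, which also covers the cases in which $\lceil\sqrt N\rceil<4$. ∎

## Appendix B. Proofs of the lower bounds.

A *$(c,T)$-machine* costs $c$ at loads $1,\dots,T$ and $\Lambda$ at larger loads. A *unit machine* is a $(1,1)$-machine. We take $\Lambda$ so large that, in the games considered, an equilibrium exceeding a capacity would already prove the claimed bound. We may thus assume that none does.

The *stand-alone price* of machine $j$ is $\hat c_j(1)\ge c_j(1)$. Write $1\le q_1\le q_2\le\cdots$ for the stand-alone prices of the unit machines. In an equilibrium that uses at most $t$ of them, nobody pays more than $q_{t+1}$.

**Lemma 7.** *From an equilibrium, remove all agents on some set of machines. If no remaining agent pays more than the stand-alone price of any emptied machine, then the result is an equilibrium.*

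*Proof.* Moving to an emptied machine is no improvement, and all other moves have unchanged prices. ∎

### B.1. The lower bound in Theorem 1.

Let $k=\lfloor\sqrt{N/3}\rfloor$, and assume that $k\ge1$. Take $3k^2$ unit machines and one $(k,k^2)$-machine. In an equilibrium with $3k^2$ agents, at least $2k^2$ are alone on unit machines.

If $k^2$ of these agents pay more than $k$ each, the ratio is at least $k/3$. Otherwise keep the $k^2$ of them who pay least, and remove all other agents. By Lemma 7 this is an equilibrium. Its total charge is at least $k^2$, whereas the optimum is at most $k$. ∎

### B.2. Proof of Theorem 2.

Let $s=\lceil\sqrt{\log_2N}\rceil$, $J=2^s$, $b=\lfloor N/4^{s+1}\rfloor$ and $n_i=4^ib$. If $b=0$, the claimed bound is below 1. Otherwise it is at most $N/8^{s+1}\le b/J$.

Take $N$ unit machines and, for $1\le i\le s$, a $(J^i,n_i)$-machine $M_i$. Suppose that a hereditarily stable protocol has price of anarchy below $b/J$. We show by induction that
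$$q_{n_i+1}\ge J^i\qquad(0\le i\le s).$$
The case $i=0$ is immediate.

Suppose that the inequality first fails at $i$. Confine $n_i$ agents to the unit machines and $M_1,\dots,M_{i-1}$, and take an equilibrium. Nobody pays more than $q_{n_i+1}<J^i$, so this is also an equilibrium of the unrestricted game.

The machines $M_1,\dots,M_{i-1}$ hold fewer than $n_i/3$ agents. At most $n_{i-1}=n_i/4$ unit machines have price below $J^{i-1}$. Hence at least $n_i/3\ge b$ agents pay at least $J^{i-1}$. Since $\mathrm{OPT}(n_i)\le J^i$, the ratio is at least $b/J$, a contradiction.

Now take any equilibrium with $n_{s+1}\le N$ agents. By the same count, at least a third of them pay at least $J^s\ge N$. The optimum is at most $n_{s+1}$, so the ratio is at least $N/3\ge b/J$. This is again a contradiction. ∎

### B.3. Proof of Theorem 3.

We may assume that $r>1/2$ and $D\ge1$. For a large multiple $H$ of 4, set
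$$R=D\big(H(\log_2H+2)\big)^r,\qquad K=128R^2/H.$$
Then $R=H^{r+o(1)}$ and $K=H^{2r-1+o(1)}$. The hypothesis on $r$ gives $(2r-1)/(1-r)<r$. For large $H$, therefore,
$$1\le K\le R\le H/16,\qquad (DK)^{1/(1-r)}\le R.$$

Let $s$ be the least integer with $Q=2^sK\ge4R$, so that $Q\le8R$ and $s\le\log_2H$. Take $H$ unit machines and, for $0\le i\le s$, a $(2^iK,H)$-machine $M_i$. Suppose that a protocol has the stated guarantees. We consider only games with at most $(s+2)H$ agents, in which its ratio is at most $R$.

**Prices of the unit machines.** With $(s+2)H$ agents, all machines are full in equilibrium. Hence $\sum_tq_t\le R(2Q+H)\le2RH$, and so $q_{H/2}\le4R$.

In this equilibrium, keep only the $t_0$ agents on unit machines with price below $K$. Lemma 7 and the guarantee for $t_0$ agents give $t_0\le Dt_0^rK$. Thus $t_0\le R$.

**Equilibria that use few unit machines.** Let $t$ be the largest integer below $H/2$ such that some equilibrium, possibly with no agents, uses exactly $t$ unit machines. Put $\alpha=\max\{K,q_{t+1}\}\le4R$. Nobody in this equilibrium pays more than $\alpha$.

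Let $i\le s$ be least with $2^iK\ge\alpha$, and empty $M_i,\dots,M_s$. By Lemma 7, the result is an equilibrium. Its agents fit on $M_0,\dots,M_i$ at cost at most $4\alpha$, and they pay at least $(t-t_0)K$ in total. Therefore
$$t\le R+4R\alpha/K\le H/4.$$

**The contradiction.** An equilibrium with $(s+1)H+t+1$ agents uses more than $t$ unit machines, and hence at least $H/2$ of them. Since $t,t_0\le H/4$, at least $H/4$ of these have price at least $\alpha$. So
$$\frac{H\alpha}4\le R(2Q+t+1)\le18R^2+\frac{4R^2\alpha}K\le\frac{22R^2\alpha}K.$$
This gives $K\le88R^2/H$, contrary to the definition of $K$. ∎

### B.4. Proof of Proposition 2.

Give each of the $2N^2$ agents her own source. For every set $F$ of $N$ agents, create a vertex with a free arc from the source of each member of $F$, and an arc of constant cost 1 to the sink. Let $F(i)$ index a path that is cheapest for agent $i$ under the protocol when she is alone.

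Form a graph on the agents by joining each $i$ to the other members of $F(i)$. Its average degree is at most $2(N-1)$, so by Turán's theorem it has an independent set $S$ of size $N$. Let each $i\in S$ use the path through $F(i)$.

No member of $S$ can reach an arc used by another, so this profile is an equilibrium. Its total charge is at least $N$, whereas routing everyone through the vertex of $S$ costs 1. ∎

## References

[1] Anshelevich, E., A. Dasgupta, J. Kleinberg, É. Tardos, T. Wexler, T. Roughgarden. 2008. The price of stability for network design with fair cost allocation. *SIAM J. Comput.* **38**(4) 1602–1623.

[2] Chen, H.-L., T. Roughgarden, G. Valiant. 2010. Designing network protocols for good equilibria. *SIAM J. Comput.* **39**(5) 1799–1832.

[3] Christodoulou, G., V. Gkatzelis, M. Latifian, A. Sgouritsa. 2020. Resource-aware protocols for network cost-sharing games. *EC*. arXiv:2007.03751.

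[4] Christodoulou, G., V. Gkatzelis, A. Sgouritsa. 2024. Resource-aware cost-sharing methods for scheduling games. *Oper. Res.* **72**(1). Preliminary version in *EC* 2017, 441–458.

[5] Christodoulou, G., A. Sgouritsa. 2016. Designing networks with good equilibria under uncertainty. *SODA*. arXiv:1503.03392.

[6] Gkatzelis, V., K. Kollias, A. Sgouritsa, X. Tan. 2022. Improved price of anarchy via predictions. *EC*. arXiv:2205.04252.

[7] Gkatzelis, V., E. Pountourakis, A. Sgouritsa. 2021. Resource-aware cost-sharing mechanisms with priors. *EC*. arXiv:2106.01588.

[8] Gopalakrishnan, R., J. R. Marden, A. Wierman. 2014. Potential games are necessary to ensure pure Nash equilibria in cost sharing games. *Math. Oper. Res.* **39**(4) 1252–1296.

[9] Monderer, D., L. S. Shapley. 1996. Potential games. *Games Econ. Behav.* **14**(1) 124–143.

[10] Moulin, H. 1999. Incremental cost sharing: Characterization by coalition strategy-proofness. *Soc. Choice Welfare* **16**(2) 279–320.

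[11] von Falkenhausen, P., T. Harks. 2013. Optimal cost sharing for resource selection games. *Math. Oper. Res.* **38**(1) 184–208.
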